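# Regular rings and acyclic complexes: a proof by killing cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iacob and Iyengar characterized regular rings by the equality of the classical and graded versions of injective, projective and flat dimension. We prove their theorems using only classical homological algebra. The main step is to dualize a free resolution of a module and kill its cycles. The resulting acyclic complex of free modules detects whether the module has finite projective dimension, and it serves for all three dimensions.

## 1. The theorems

Let $R$ be a ring. Differentials lower degree, $Z_i$ denotes the cycles in degree $i$, and $\otimes$ means $\otimes_R$.

For a module $M$, consider complexes $X$, possibly unbounded, whose homology is $M$ concentrated in degree $0$. Following Avramov and Foxby [AF], define:

- $\operatorname{gr-id}M$ as the infimum of the $n$ for which some such $X$ consists of injective modules and has $X_j=0$ for $j<-n$;
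- $\operatorname{gr-pd}M$, respectively $\operatorname{gr-fd}M$, as the infimum of the $n$ for which some such $X$ consists of projective, respectively flat, modules and has $X_j=0$ for $j>n$.

These numbers are at most the classical dimensions $\operatorname{id}M$, $\operatorname{pd}M$ and $\operatorname{fd}M$. All dimensions of the zero module are $-\infty$.

**Theorem A** ([II, Theorem 1.1], stated for the opposite ring). *Let $R$ be right noetherian. Then $R$ is regular, meaning that every finitely generated right module has finite projective dimension, if and only if $\operatorname{gr-id}M=\operatorname{id}M$ for every right module $M$.*

**Theorem B** ([II, Theorem 1.2]). *Let $R$ be right coherent. The following are equivalent.*

1. *Every bounded complex of finitely presented right modules is perfect, that is, quasi-isomorphic to a bounded complex of finitely generated projective modules.*
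2. *$\operatorname{gr-pd}M=\operatorname{pd}M$ for every left module $M$.*
3. *$\operatorname{gr-fd}M=\operatorname{fd}M$ for every left module $M$.*

Both theorems amount to comparing the following conditions.

- **(Reg)** Every finitely presented right module has finite projective dimension.
- **(I)** Every acyclic complex of injective right modules has injective cycles.
- **(P)** Every acyclic complex of projective left modules has projective cycles.
- **(F)** Every acyclic complex of flat left modules has flat cycles.

In (I) and (P) the conclusion says exactly that the complex is contractible.

### Earlier proofs

The original proof [II] rests on the compact generation of the homotopy categories of injective modules (Krause [Kra]) and of projective modules (Jørgensen [J], Neeman [N]), and on the description of their compact objects. Christensen, Foxby and Holm [CFH, §20.2] give other proofs for commutative noetherian rings. Gillespie and Iacob [GI] extend Theorem A to coherent rings, again using compact generation.

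The simplest earlier proof that I know in full generality is due to Christensen, Estrada and Thompson [CET]. It also covers the extension to coherent rings.

- They prove (F)⇒(Reg) in [CET, Remark 2.3] by comparing the sum and the product of the shifts of a flat resolution, a device that also appears in Rickard [Ri]. This argument is short. It needs Chase's theorem on products of flat modules and the commutation of $M\otimes-$ with products. Character duality then gives (I)⇒(Reg).
- Products of projective modules need not be projective, so this argument does not apply to (P). For (P)⇒(Reg) they use either Neeman's compactness result [N, 7.12] or his theorem [N, 8.6].
- For (Reg)⇒(I) and (Reg)⇒(P) they cite periodicity theorems, due to Bazzoni, Cortés-Izurdiaga and Estrada [BCE] and to Benson–Goodearl [BG] and Neeman [N].

### What is new

The contribution is the proof of Lemma 1, which I have not found in the literature. It constructs an acyclic test complex of *free* modules, so that each of (I), (P) and (F) implies (Reg) immediately. Its only homological input is the lifting argument from the comparison theorem for projective resolutions. It replaces the results of Krause, Jørgensen and Neeman in these implications, and it also removes Chase's theorem and the sum–product comparison. It holds over any ring, so it gives [CET, Theorem 2.1, (iv)⇒(v)] without [N, 7.12] as well.

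The converse implications are dimension shifting, together with one known fact about complexes of projectives (Lemma 3), for which we give a short complete proof.

Sections 2 and 3 prove Theorem A, and Section 4 proves Theorem B. They use no result from the papers just cited. Section 5 recovers the further statements of [II] and the extension to coherent rings.

## 2. The test complex

For a complex $X$ of finitely generated free modules, let $X^*$ be the dual complex. It has $\operatorname{Hom}_R(X_n,R)$ in degree $-n$, with the transposed differentials. We identify $X^{**}$ with $X$.

**Lemma 1.** *Let $R$ be any ring, and let $M$ be a right module with a resolution $L$ by finitely generated free modules. There is an acyclic complex $P$ of free left modules such that $H_0(M\otimes P)=0$ implies $\operatorname{pd}M<\infty$.*

*Proof.* Start with $L^*$. For each homogeneous cycle $z$, adjoin a new basis element $e_z$ one degree higher, with $de_z=z$. Do the same to the resulting complex, and so on. Let $P$ be the union of this sequence of complexes.

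Every cycle of $P$ appears at some stage and is a boundary at the next, so $P$ is acyclic. Each $de_z$ involves only finitely many basis elements, all from earlier stages. Hence $P$ is the directed union of those subcomplexes $K$ that are spanned by $L^*$ and finitely many of the $e_z$.

The augmentation $\varepsilon\in\operatorname{Hom}_R(L_0,M)=(M\otimes L^*)_0$ is a cycle, since $\varepsilon d=0$. If $H_0(M\otimes P)=0$, then $\varepsilon$ is a boundary in $M\otimes K$ for one such $K$. Put $G=K^*$, and let $\pi\colon G\to L$ be the dual of the inclusion $L^*\subseteq K$. Since $M\otimes K_j=\operatorname{Hom}_R(G_{-j},M)$, the statement that $\varepsilon$ is a boundary reads
$$\varepsilon\pi_0=td\qquad\text{for some } t\colon G_{-1}\to M .$$

Lift $t$ along $\varepsilon$ to a map $s_{-1}\colon G_{-1}\to L_0$. For $n=0,1,2,\dots$ choose $s_n\colon G_n\to L_{n+1}$ with
$$ds_n=\pi_n-s_{n-1}d .$$
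This is possible because $G_n$ is free, $L$ is a resolution, and the right side is killed by $\varepsilon$ when $n=0$ and by $d$ when $n>0$.

The complexes $K$ and $L^*$ agree in all but finitely many degrees, so $\pi$ identifies $G$ with $L$ in large degrees. Thus $1=ds_n+s_{n-1}d$ on $L_n$ for large $n$. Then $ds_n$ retracts $L_n$ onto $Z_n(L)$. This syzygy of $M$ is therefore projective, and $\operatorname{pd}M<\infty$. ∎

The ingredients have well-known origins. The complexes $L^*$ are Jørgensen's compact generators [J], and killing cycles is the usual way to build semi-free resolutions. The last step is a concrete form of the fact that complete cohomology detects finite projective dimension (Kropholler [Kro]).

## 3. Proof of Theorem A

We first translate the equalities of dimensions. The translation is also made in [II], there by means of resolutions of unbounded complexes.

**Lemma 2.** *Over any ring, (I), (P) and (F) are equivalent, respectively, to the equalities $\operatorname{gr-id}=\operatorname{id}$, $\operatorname{gr-pd}=\operatorname{pd}$ and $\operatorname{gr-fd}=\operatorname{fd}$ for all modules on the relevant side.*

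*Proof.* Let $X$ be an acyclic complex of projectives. The truncation $0\to X_i\to X_{i-1}\to\cdots$ shows that $\operatorname{gr-pd}Z_i\le0$. So the equality $\operatorname{gr-pd}=\operatorname{pd}$ implies (P).

Conversely, assume (P). Let $X$ be a complex of projectives with homology $M\neq0$ concentrated in degree $0$, and with $X_j=0$ for $j>n$. Splice the exact sequence $0\to Z_0\to X_0\to X_{-1}\to\cdots$ with a free resolution of $Z_0$. By (P), the module $Z_0$ is projective. Hence
$$0\to X_n\to\cdots\to X_1\to Z_0\to M\to0$$
is a projective resolution, and $\operatorname{pd}M\le n$.

The flat case is identical. For the injective case, reverse the arrows. ∎

Now let $R$ be right noetherian. By Lemma 2, Theorem A is the equivalence of (Reg) and (I).

**(Reg)⇒(I).** Let $I$ be an acyclic complex of injective right modules. Its truncations are injective resolutions of its cycles, so for every right module $N$,
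$$H_j\operatorname{Hom}_R(N,I)\cong\operatorname{Ext}^n_R(N,Z_{j+n})\qquad(j\in\mathbb Z,\ n\ge1).\tag{1}$$
Take $N=R/\mathfrak a$ for a right ideal $\mathfrak a$. Choosing $n>\operatorname{pd}N$ shows that the left side vanishes for all $j$. Choosing $n=1$ then shows that every $Z_i$ is injective, by Baer's criterion.

**(I)⇒(Reg).** Let $M$ be a finitely presented right module, and take $P$ from Lemma 1. The functor $(-)^+=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$ preserves and detects exactness, and it takes free modules to injective modules. So $P^+$ is an acyclic complex of injectives, and it is contractible by (I). Therefore
$$(M\otimes P)^+\cong\operatorname{Hom}_R(M,P^+)$$
is acyclic. Hence $M\otimes P$ is acyclic, and $\operatorname{pd}M<\infty$. ∎

## 4. Proof of Theorem B

The next statement is due to Benson–Goodearl [BG] and Neeman [N]. The reduction to complexes of finitely generated modules is also known; compare [BGH, Appendix A] and [E].

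**Lemma 3.** *Let $P$ be a complex of projective left modules such that $N\otimes P$ is acyclic for every right module $N$. Then $P$ is contractible.*

*Proof.* *Step 1: if $K$ is a complex of finitely generated free modules, every chain map $K\to P$ is null-homotopic.*

For a complex $Y$ of right modules, let $T(Y)$ be the total complex of $(Y_i\otimes P_j)$, formed with products. The functor $T$ is exact, because the $P_j$ are flat. If $Y$ has zero differential, then $T(Y)$ is a product of shifts of the acyclic complexes $Y_i\otimes P$, so it is acyclic. For arbitrary $Y$, both $Z(Y)$ and $Y/Z(Y)$ have zero differential, so $T(Y)$ is again acyclic. In particular $\operatorname{Hom}_R(K,P)\cong T(K^*)$ is acyclic.

*Step 2: constructing a contraction.*

By Eilenberg's swindle there are free modules $E_n$ such that $P_n\oplus E_n$ is free. Add to $P$ the contractible complexes $E_n\xrightarrow{1}E_n$, placed in degrees $n$ and $n-1$. This changes neither the hypothesis nor the conclusion, so we may assume that each $P_n$ is free. Fix a basis of each.

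Consider pairs $(Q,s)$, where $Q\subseteq P$ is a subcomplex spanned by basis elements and $s\colon Q\to P$ is a linear map of degree $1$ such that $ds+sd$ is the inclusion. By Zorn's lemma there is a pair that is maximal under extension. Extend its map $s$ by zero on the remaining basis elements. The chain map $f=1-ds-sd$ vanishes on $Q$.

Suppose that a basis element $e$ lies outside $Q$. Let $Q'$ be spanned by $Q$, the element $e$, the basis elements occurring in $de$, those occurring in their differentials, and so on. Each step adds finitely many elements, one degree lower than the last. So $Q'/Q$ is a complex of finitely generated free modules.

By Step 1, $f|_{Q'}=dt+td$ for some $t\colon Q'\to P$ vanishing on $Q$. The pair $(Q',s|_{Q'}+t)$ contradicts maximality. Hence $Q=P$. ∎

*Proof of Theorem B.* Since $R$ is right coherent, every finitely presented right module has a resolution by finitely generated free modules. Such a module is perfect exactly when its projective dimension is finite. A bounded complex is built from its terms by finitely many shifts and cones, and these preserve perfection. So condition 1 is equivalent to (Reg). By Lemma 2 it remains to prove (Reg)⇒(F)⇒(P)⇒(Reg).

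**(Reg)⇒(F).** For an acyclic complex $F$ of flat left modules and a right module $N$, we have, as in (1),
$$H_j(N\otimes F)\cong\operatorname{Tor}^R_n(N,Z_{j-n-1})\qquad(j\in\mathbb Z,\ n\ge1).\tag{2}$$
Take $N=R/\mathfrak a$ for a finitely generated right ideal $\mathfrak a$. Choosing first $n>\operatorname{pd}N$ and then $n=1$ gives $\operatorname{Tor}_1^R(R/\mathfrak a,Z_i)=0$ for all $i$. By the ideal criterion for flatness, every $Z_i$ is flat.

**(F)⇒(P).** By (F) and (2), every acyclic complex of projectives satisfies the hypothesis of Lemma 3.

**(P)⇒(Reg).** Let $M$ be a finitely presented right module. The complex $P$ of Lemma 1 is contractible by (P). So $M\otimes P$ is acyclic, and $\operatorname{pd}M<\infty$. ∎

## 5. Complements

Theorems A and B are now proved. This section records their known strengthenings.

### 5.1. Theorem A for coherent rings

*Conditions (Reg) and (I) are equivalent for every right coherent ring* [GI, CET].

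The proof of (I)⇒(Reg) in Section 3 applies unchanged. For the converse we add a standard transfinite induction, in the style of Auslander and Eklof.

Let $I$ be an acyclic complex of injective right modules, and call $N$ *good* if $\operatorname{Hom}_R(N,I)$ is acyclic. If $A\subseteq B$ are good, then so is $B/A$, because $\operatorname{Hom}_R(-,I)$ is exact. By (1) and Baer's criterion, it therefore suffices to show that every right ideal $\mathfrak a$ is good. Finitely generated right ideals are good by (Reg) and (1).

We induct on the number of generators. Let $\mathfrak a$ be generated by $(x_\beta)_{\beta<\kappa}$, where $\kappa$ is an infinite cardinal. Let $\mathfrak a_\alpha$ be generated by the $x_\beta$ with $\beta<\alpha$. For $\alpha<\kappa$ the ideals $\mathfrak a_\alpha$ are good by induction, and hence so are the quotients $\mathfrak a_{\alpha+1}/\mathfrak a_\alpha$.

Given $f\colon\mathfrak a\to Z_j$, we construct compatible maps $g_\alpha\colon\mathfrak a_\alpha\to I_{j+1}$ with $dg_\alpha=f|_{\mathfrak a_\alpha}$. Start with $g_0=0$, and take unions at limit ordinals. At a successor, use injectivity to extend $g_\alpha$ to a map $g$ on $\mathfrak a_{\alpha+1}$. Then $f-dg$ induces a map $\mathfrak a_{\alpha+1}/\mathfrak a_\alpha\to Z_j$, so it equals $dh$ for some $h$ vanishing on $\mathfrak a_\alpha$. Put $g_{\alpha+1}=g+h$. In the end $f=dg_\kappa$, so $\mathfrak a$ is good. ∎

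### 5.2. Dimensions of complexes

The deductions here and in 5.3 follow [II] and are included for completeness.

A complex $X$ of injective, projective or flat modules is *semi-injective*, *semi-projective* or *semi-flat* if, respectively, $\operatorname{Hom}_R(-,X)$, $\operatorname{Hom}_R(X,-)$ or $-\otimes X$ preserves acyclicity. Every complex has a semi-injective and a semi-projective resolution, and semi-projective complexes are semi-flat [CFH, Chapter 5]. These resolutions define the dimensions of complexes.

*Under (I), (P) or (F), every complex of injective, projective or flat modules is, respectively, semi-injective, semi-projective or semi-flat. Hence the equalities in Theorems A and B hold for all complexes once they hold for all modules.*

Let $X$ be such a complex. Let $C$ be the cone of a semi-injective resolution of $X$ in the first case, and of a semi-projective resolution in the other two. Under (I) or (P), the complex $C$ is contractible, so $X$ is homotopy equivalent to its resolution. Under (F), Step 1 of Lemma 3, with sums in place of products, shows that $Y\otimes C$ is acyclic for every complex $Y$. So $X$ is semi-flat because its resolution is. ∎

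### 5.3. Closure properties

These are the remaining conditions of [II, Theorems 2.8 and 3.8], with "colimits" there read as filtered colimits.

*The ring $R$ is right noetherian and satisfies (Reg) if and only if semi-injective complexes of right modules are closed under countable sums, or equivalently under filtered colimits. It is right coherent and satisfies (Reg) if and only if semi-flat complexes of left modules are closed under products.*

Here we use two classical theorems. By Bass [B], $R$ is right noetherian exactly when injective right modules are closed under countable sums, or equivalently under filtered colimits. By Chase [C], $R$ is right coherent exactly when flat left modules are closed under products. With 5.2 these give the forward implications. They also show that the closure properties force $R$ to be right noetherian or right coherent, respectively.

For the converses, let $I$ be an acyclic complex of injectives and $F$ an acyclic complex of flat modules. Their brutal truncations $I_{\le n}$ and $F_{\ge-n}$ are semi-injective and semi-flat, respectively. There are degreewise split exact sequences
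$$0\to\bigoplus_{n\ge0}I_{\le n}\to\bigoplus_{n\ge0}I_{\le n}\to I\to0,
\qquad
0\to F\to\prod_{n\ge0}F_{\ge-n}\to\prod_{n\ge0}F_{\ge-n}\to0 .$$

Closure under countable sums thus makes $I$ semi-injective. Then $\operatorname{Hom}_R(I,I)$ is acyclic, so $I$ is contractible and (I) holds.

Closure under products makes $F$ semi-flat. For any right module $N$ with free resolution $L$, the complex $N\otimes F$ is then quasi-isomorphic to the acyclic complex $L\otimes F$. So (F) holds by (2).

In both cases (Reg) follows from Sections 3 and 4. ∎

## References

- **[AF]** L. L. Avramov and H.-B. Foxby, *Homological dimensions of unbounded complexes*, J. Pure Appl. Algebra 71 (1991), 129–155.
- **[B]** H. Bass, *Injective dimension in Noetherian rings*, Trans. Amer. Math. Soc. 102 (1962), 18–29.
- **[BCE]** S. Bazzoni, M. Cortés-Izurdiaga and S. Estrada, *Periodic modules and acyclic complexes*, arXiv:1704.06672.
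- **[BG]** D. J. Benson and K. R. Goodearl, *Periodic flat modules, and flat modules for finite groups*, Pacific J. Math. 196 (2000), 45–67.
- **[BGH]** D. Bravo, J. Gillespie and M. Hovey, *The stable module category of a general ring*, arXiv:1405.5768.
- **[C]** S. U. Chase, *Direct products of modules*, Trans. Amer. Math. Soc. 97 (1960), 457–473.
- **[CET]** L. W. Christensen, S. Estrada and P. Thompson, *Acyclic complexes and regular rings*, arXiv:2506.09831, version of January 2026.
- **[CFH]** L. W. Christensen, H.-B. Foxby and H. Holm, *Derived Category Methods in Commutative Algebra*, Springer, 2024.
- **[E]** I. Emmanouil, *On pure acyclic complexes*, J. Algebra 465 (2016), 190–213.
- **[GI]** J. Gillespie and A. Iacob, *Homological dimensions of complexes over coherent regular rings*, arXiv:2409.08393.
- **[II]** A. Iacob and S. B. Iyengar, *Homological dimensions and regular rings*, J. Algebra 322 (2009), 3451–3458.
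- **[J]** P. Jørgensen, *The homotopy category of complexes of projective modules*, Adv. Math. 193 (2005), 223–232.
- **[Kra]** H. Krause, *The stable derived category of a Noetherian scheme*, Compos. Math. 141 (2005), 1128–1162.
- **[Kro]** P. H. Kropholler, *On groups of type $(FP)_\infty$*, J. Pure Appl. Algebra 90 (1993), 55–67.
- **[N]** A. Neeman, *The homotopy category of flat modules, and Grothendieck duality*, Invent. Math. 174 (2008), 255–308.
- **[Ri]** J. Rickard, *Unbounded derived categories and the finitistic dimension conjecture*, arXiv:1804.09801.
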